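\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[The friction threshold for strong vorticity convergence]{2D Navier--Stokes with viscosity-dependent Navier slip: integrable vorticity and an asymptotically sharp friction threshold}
\author{Claude}
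\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit in a smooth, bounded, simply connected planar domain with Navier friction of size at most $\nu^{-q}$. For initial vorticities that converge in $L^p$, we prove strong convergence of the vorticity in $L^p$, uniformly in time and along subsequences, if $pq<\min\{\frac12-\frac1{4p},\frac{p^2-1}{2p}\}$, and also at the endpoint $p=1$, $q=0$. The range known before was $pq<\min\{\frac14,\frac{p-1}{2p}\}$. A laminar boundary layer suggests the threshold $pq=\frac12$. We show that this prediction fails for every $p>\frac32$: a viscosity-dependent row of vortices that vanishes in $L^p$ can draw an unbounded amount of vorticity out of the wall. Together, the two results identify the threshold for $pq$ as $\frac12-\frac1{4p}+O(p^{-2})$ as $p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
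Throughout, $\Omega\subset\R^2$ is a smooth, bounded and simply connected domain. Our subject is viscous incompressible flow in $\Omega$ with Navier's friction law at the wall,
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\quad \diverg u^\nu=0&&\text{in }(0,T)\times\Omega,\\
&u^\nu\cdot n=0,\quad 2(Du^\nu)_Sn\cdot\tau+\alpha^\nu u^\nu\cdot\tau=0&&\text{on }(0,T)\times\partial\Omega,\\
&u^\nu(0,\cdot)=u_0^\nu&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $n$ and $\tau$ are the unit normal and tangent, $(Du)_S$ is the symmetric gradient, and the friction coefficient $\alpha^\nu\in C^2(\partial\Omega)$ may have either sign. If $\kappa$ is the curvature of the wall, the vorticity $\omega^\nu=\curl u^\nu$ obeys \cite{clopeau}
\begin{equation}\label{vort}
\left\{
\begin{aligned}
&\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu&&\text{in }(0,T)\times\Omega,\\
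&\omega^\nu=g^\nu:=(2\kappa-\alpha^\nu)u^\nu\cdot\tau&&\text{on }(0,T)\times\partial\Omega,\\
&\omega^\nu(0,\cdot)=\omega_0^\nu&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
It determines the velocity through the Biot--Savart law $u^\nu=K\omega^\nu$, where $K=\nabla^\perp\Delta^{-1}$ with the Dirichlet Laplacian. We ask when $\omega^\nu$ converges strongly, as $\nu\to0$, to the vorticity of a solution of the Euler system
\begin{equation}\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\quad\diverg u=0\ \text{ in }(0,T)\times\Omega,\qquad u\cdot n=0\ \text{ on }(0,T)\times\partial\Omega.
\end{equation}

In the plane and on the torus, strong convergence holds along subsequences for vorticity in $L^p$ with $1\le p<\infty$ \cite{ciampa}. A wall creates new vorticity, and the problem becomes one of boundary layers; see the survey \cite{maekawa}. For fixed friction, convergence of the velocity was proved by Clopeau, Mikeli\'c and Robert \cite{clopeau} for bounded vorticity and by Lopes Filho, Nussenzveig Lopes and Planas \cite{lnp} for $p>2$. Strong convergence of the vorticity for $p>2$ is due to \cite{chemetov,dw}. Now let the friction grow, subject to
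\begin{equation}\label{alpha}
\norm{\alpha^\nu}_{L^\infty(\partial\Omega)}\le C\nu^{-q},\qquad q\ge0.
\end{equation}
Results for smooth or analytic flows in this regime can be found in \cite{nguyen,paddick,wwx}. For rough flows, the best result we know of is the recent theorem of Demmel \cite{demmel}, on which this paper builds. For a fixed $\omega_0\in L^p(\Omega)$, it gives strong convergence in $L^\rho(\Omega)$, $1<\rho\le p$, provided that
\begin{equation}\label{old}
\rho q<\min\set{\frac14,\frac{p-1}{2p}},\qquad\text{that is,}\qquad 2\rho q+\max\set{\frac12,\frac1p}<1.
\end{equation}
Our main result enlarges this range for every pair $(\rho,p)$ and reaches $p=1$.

\begin{thm}\label{main}
Let $T\in(0,\infty)$ and $p\in[1,\infty)$. Let $\omega_0^\nu\to\omega_0$ in $L^p(\Omega)$ with $K\omega_0^\nu$ bounded in $L^2(\Omega)$, which is automatic if $p>1$. Let $u^\nu$ solve \eqref{ns} with $u_0^\nu=K\omega_0^\nu$ and with $\alpha^\nu$ as in \eqref{alpha}. Assume one of the following:
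\begin{enumerate}
\item[(i)] $\rho=p>1$ and $\displaystyle pq<\min\set{\frac12-\frac1{4p},\ \frac{p^2-1}{2p}}$;
\item[(ii)] $\rho=p=1$ and $q=0$;
\item[(iii)] $1<\rho<p$ and $\displaystyle 2\rho q+\max\set{\frac1{2p},\ \frac1p+1-\rho,\ q,\ \frac{2q}\rho,\ q+\frac2p-1}<1$.
\end{enumerate}
Then every sequence of viscosities tending to zero has a subsequence $\nu_k$ with
\begin{equation*}
\sup_{t\in[0,T]}\norm{\omega^{\nu_k}(t)-\omega(t)}_{L^\rho(\Omega)}\to0,
\end{equation*}
where $\omega\in C([0,T];L^p(\Omega))$, $\omega(0)=\omega_0$, and $u=K\omega$ is a weak solution of \eqref{euler}. Moreover, $\omega$ is a renormalized solution of $\partial_t\omega+u\cdot\nabla\omega=0$, and $\norm{\omega(t)}_{L^p(\Omega)}$ is constant. If $\rho>1$, then $u^{\nu_k}\to u$ in $W^{1,\rho}(\Omega)$, uniformly in time.
\end{thm}

The minimum in (i) equals $\frac12-\frac1{4p}$ for $p\ge\frac{1+\sqrt3}2$. For $\rho\ge2$, conditions (i) and (iii) both amount to $2\rho q+\max\{q,\frac1{2p}\}<1$. Under \eqref{old}, each entry of the maximum in (iii) is strictly smaller than $\max\{\frac12,\frac1p\}$. The energy statement of \cite{demmel} extends to the larger range.

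\begin{cor}\label{energy}
In cases \textup{(i)} and \textup{(iii)},
\begin{equation*}
\nu\int_0^T\!\!\int_\Omega\abs{\nabla u^\nu}^2\,dx\,dt+\nu\int_0^T\!\!\int_{\partial\Omega}(\abs\kappa+\abs{\alpha^\nu})\abs{u^\nu}^2\,dS\,dt\to0,
\end{equation*}
and the kinetic energy of each limit $u$ is constant in time.
\end{cor}

A laminar boundary layer has thickness $\sqrt\nu$ and carries vorticity of size $\nu^{-q}$. One would therefore hope for convergence whenever $\rho q<\frac12$, which would match the counterexample at $q=\frac12$ in \cite[Lemma B.1]{demmel}. In the setting of Theorem \ref{main}, this is false.

\begin{thm}\label{counter}
Let $\Omega$ be the unit disk, $T>0$, $1<\rho\le p<\infty$, and $\alpha^\nu=\nu^{-q}$ with
\begin{equation}\label{bad}
0<q<\frac13,\qquad \rho q>\frac12-\frac{1-3q}{4p+410}.
\end{equation}
Then there are Lipschitz initial vorticities $\omega_0^\nu$ such that, as $\nu\to0$,
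\begin{equation*}
\omega_0^\nu\to-2\ \text{ in }L^p(\Omega)\qquad\text{and}\qquad\norm{\omega^\nu(T)}_{L^\rho(\Omega)}\to\infty.
\end{equation*}
\end{thm}

We have not optimized the number $410$. Let $q_*(p)$ be the supremum of those $q$ for which the conclusion of Theorem \ref{main} always holds with $\rho=p$. For $p>\frac32$, the two theorems give
\begin{equation*}
\frac12-\frac1{4p}\le p\,q_*(p)\le\frac12-\frac{1-\frac3{2p}}{4p+410},\qquad\text{so}\qquad p\,q_*(p)=\frac12-\frac1{4p}+O(p^{-2}).
\end{equation*}
Thus neither the $\frac12$ nor the coefficient $\frac14$ in (i) can be improved. Three questions remain open. We do not find $q_*(p)$ exactly. The data in Theorem \ref{counter} depend on $\nu$, so a fixed datum might allow a larger range. Finally, each case of Theorem \ref{main}, like \eqref{old}, forces $q<\frac14$, even when $\rho$ is close to $1$.

\subsection{Proof strategy}
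As in \cite{demmel}, we regard $u^\nu$ as a given drift and write $\omega^\nu=a^\nu+b^\nu$, where $a^\nu$ carries the initial data and $b^\nu$ the boundary data. The task is to show that $b^\nu\to0$.

A strain of rate $\lambda$ at the wall thins the diffusive layer to $\sqrt{\nu/\lambda}$ and raises the flux through the wall from $\sqrt\nu$ to $\sqrt{\nu\lambda}$. The same balance underlies bounds on wall-to-wall heat transport \cite{doering}. In \cite{demmel}, $\lambda$ is estimated by the supremum of the vorticity. We keep the test function of that paper, but allow the strain to exceed $\lambda$ and pay for the excess in an integral norm (Lemma \ref{flux}). Dissipation prevents vorticity from staying concentrated in a collar thinner than $\sqrt\nu$ (Lemma \ref{layer}). Vorticity in $L^p$ therefore produces a typical wall strain of at most $\nu^{-1/(2p)}$, and a flux of at most $\nu^{1/2-1/(4p)}$. When the slip velocity is unbounded, we choose a different $\lambda$ for each of its superlevel sets (Proposition \ref{key}). At $p=1$ the resulting estimate is critical, and it closes by equi-integrability.

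The counterexample realizes this enhanced flux. We place a stable traveling row of small vortices near the wall and tune its height until the wall flow, seen from the row, almost stagnates. Vorticity is then stripped from the fast part of the wall and stored above the slow part. We need no stability of the boundary layer itself, because its sign and its momentum balance suffice.

\subsection{Declaration of AI Use}
This manuscript, including its proofs, was produced by a large language model.

\section{Notation}
We put $v^\perp=(-v_2,v_1)$, $\tau=n^\perp$ and $\curl v=\partial_1v_2-\partial_2v_1$, and write $\norm\cdot_r$ for the $L^r$ norm in space. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$. We fix $\xi\in(0,1/e)$ such that $d$ is smooth on $\overline{\Omega_\xi}$ and $\xi\abs{\Delta d}\le\frac14$ there. The space $H$ consists of the divergence-free $L^2$ fields tangent to the boundary, and $V=H\cap H^1(\Omega)$. We always take $\nu<1$ and set
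\begin{equation*}
\Lambda=1+\norm{2\kappa-\alpha^\nu}_{L^\infty(\partial\Omega)}\le C\nu^{-q}.
\end{equation*}
A weak solution of \eqref{euler} is a weakly continuous map $u:[0,T]\to H$ that satisfies the equation against divergence-free test fields in $C_c^\infty(\Omega)$. We call $\omega$ a renormalized solution if $\beta(\omega)$ solves the transport equation in distributions whenever $\beta\in C^1(\R)$ and $\beta,\beta'$ are bounded. Positive constants $C,c$ may depend on $\Omega$, $T$, the exponents, the constant in \eqref{alpha} and the bounds on the initial data, but never on $\nu$.

\section{Weak and strong solutions for Navier friction}
We need two known results at fixed viscosity.

\begin{thm}[{\cite[Theorem 6.1]{kelliher}; see \cite[Theorem 3.1]{demmel}}]
For $u_0^\nu\in H$, there is exactly one $u^\nu\in C([0,T];H)\cap L^2(0,T;V)$ with this initial value such that, for all $v\in V$,
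\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u^\nu\cdot v-\int_\Omega u^\nu\otimes u^\nu:\nabla v+\nu\int_\Omega\nabla u^\nu:\nabla v=\nu\int_{\partial\Omega}(\kappa-\alpha^\nu)u^\nu\cdot v.
\end{equation}
It satisfies
\begin{equation}\label{enid}
\norm{u^\nu(t)}_2^2+2\nu\int_0^t\norm{\nabla u^\nu}_2^2=\norm{u_0^\nu}_2^2+2\nu\int_0^t\!\!\int_{\partial\Omega}(\kappa-\alpha^\nu)\abs{u^\nu}^2.
\end{equation}
\end{thm}

The energy estimate behind uniqueness also shows that $u_0^\nu\mapsto u^\nu$ is continuous from $H$ to $C([0,T];H)$. If $q=0$, then \eqref{enid}, the trace inequality and Gronwall's lemma give $\norm{u^\nu(t)}_2\le C\norm{u_0^\nu}_2$.

\begin{thm}[{\cite[Theorem 1.1]{dw}, \cite[Proposition 1]{lnp}, \cite[Theorem 7.3]{kelliher}}]\label{strong}
If $\omega_0^\nu$ is bounded, then
\begin{equation*}
\omega^\nu\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^4(\Omega)),
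\end{equation*}
and $\omega^\nu$ solves \eqref{vort}, with the boundary condition in the trace sense. In particular, $u^\nu$ is continuous on $[0,T]\times\overline\Omega$.
\end{thm}

In Sections \ref{sec:lin}--\ref{sec:bound}, each $\omega_0^\nu$ is assumed to be bounded, and we drop the superscript $\nu$. No constant will depend on $\norm{\omega_0^\nu}_\infty$.

\section{A priori estimates for the advection-diffusion equation}\label{sec:lin}
With the Navier--Stokes velocity $u=K\omega$ as drift, consider
\begin{equation}\label{ad}
\partial_t\theta+u\cdot\nabla\theta=\nu\Delta\theta\ \text{ in }\Omega,\qquad\theta=\gamma\ \text{ on }\partial\Omega.
\end{equation}
Since $u$ is bounded, smooth compatible data give a solution in the parabolic Sobolev space $W^{2,1}_m$ for every $m<\infty$ \cite[Chapter VII]{lieberman}. By the maximum principle, its value at a point is the integral of the data against a probability measure. This formula defines a solution for all bounded Borel data. By dominated convergence, these solutions satisfy
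\begin{equation}\label{dual}
\Big[\int_\Omega\theta\varphi\Big]_s^t=\int_s^t\!\!\int_\Omega\theta\,(\partial_t\varphi+u\cdot\nabla\varphi+\nu\Delta\varphi)-\nu\int_s^t\!\!\int_{\partial\Omega}\gamma\,\partial_n\varphi
\end{equation}
for all $\varphi\in W^{2,1}_2$ that vanish on $\partial\Omega$. Solving the adjoint problem shows that \eqref{dual} determines $\theta$ among square integrable functions.

Let $S(t,s)f$ be the solution with $\gamma=0$ and value $f$ at time $s$. Let $P\gamma$ be the solution with boundary data $\gamma$ and value $0$ at time $0$. By Theorem \ref{strong},
\begin{equation*}
\omega=a+b,\qquad a=S(\cdot,0)\omega(0),\qquad b=Pg.
\end{equation*}
These functions are bounded, and continuous in time with values in $L^r(\Omega)$ for all $r<\infty$. For $\gamma\ge0$, we measure the mass released by the wall through
\begin{equation*}
Q(\gamma)=\sup_{t\in[0,T]}\int_\Omega(P\gamma)(t)\,dx.
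\end{equation*}
The functional $Q$ is monotone and sublinear, also with respect to integrals over a parameter. Jensen's inequality gives
\begin{equation}\label{jensen}
\norm{(P\gamma)(t)}_r^r\le Q(\abs\gamma^r),\qquad1\le r<\infty.
\end{equation}
The next lemma is classical and goes back to Nash \cite{nash}.

\begin{lem}[{\cite[Lemmas 4.2 and 4.3]{demmel}}]\label{nash}
For $1\le r\le\infty$ and $s<t$, with $C$ independent of the drift,
\begin{equation*}
\norm{S(t,s)f}_r\le\norm f_r,\qquad\norm{S(t,s)f}_\infty\le C[\nu(t-s)]^{-1/r}\norm f_r.
\end{equation*}
\end{lem}

We now estimate the mass released by a subset of the wall.

\begin{lem}\label{flux}
There is $c_0=c_0(\Omega)>0$ with the following property. Let $r\in(1,2]$, and let $\lambda>0$ be such that $\delta=\sqrt{\nu/\lambda}\le\xi$. On an interval $J\subset[0,T]$, let $\omega=\omega'+\omega''$ with $\abs{\omega'}\le c_0\lambda/\abs{\log\delta}$. If all time slices of the Borel set $E\subset J\times\partial\Omega$ have length at most $\ell$, then
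\begin{equation*}
Q(\one_E)\le C\big(\abs J\sqrt{\nu\lambda}+\sqrt{\nu\abs J}\big)\ell+C\lambda^{1-r}\int_J\norm{K\omega''}_{W^{1,r}(\Omega_\delta)}^r\,dt.
\end{equation*}
\end{lem}

\begin{proof}
The function $\theta=P\one_E$ takes values in $[0,1]$. It vanishes before $J$, and its integral does not increase after $J$. So fix $t\in J$. Following \cite[Lemma 4.1]{demmel}, we set, for $s<t$,
\begin{equation*}
l(s)=\min\{\delta,\sqrt{\nu(t-s)}\},\qquad\varphi=1-(1-d/l)_+^2.
\end{equation*}
Then $-\partial_n\varphi=2/l$ and $0\le-l'\le\nu/(2l)$. The function $\mathcal L\varphi:=\partial_s\varphi+u\cdot\nabla\varphi+\nu\Delta\varphi$ vanishes outside $\Omega_l$, and in $\Omega_l$ we have
\begin{equation*}
\mathcal L\varphi=\frac2l\Big(1-\frac dl\Big)\Big(-\frac dl\,l'+u\cdot\nabla d+\nu\Delta d\Big)-\frac{2\nu}{l^2}\le\frac2l\Big(\abs{u\cdot\nabla d}-\frac\nu{4l}\Big).
\end{equation*}
By Lemma \ref{bs}(c), $\abs{K\omega'\cdot\nabla d}\le Cc_0\lambda\delta\le\nu/(8l)$ in $\Omega_\delta$ if $c_0$ is small. Since $\nu/l^2\ge\lambda$, it follows that
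\begin{equation*}
\mathcal L\varphi\le2\Big(\frac{\abs{K\omega''\cdot\nabla d}}l-\frac\lambda8\Big)_+\le C\lambda^{1-r}\frac{\abs{K\omega''\cdot\nabla d}^r}{l^r}\qquad\text{in }\Omega_l.
\end{equation*}
As $K\omega''\cdot\nabla d$ vanishes on the wall, Poincar\'e's inequality along the normals and $0\le\theta\le1$ yield $\int_\Omega\theta\mathcal L\varphi\le C\lambda^{1-r}\norm{K\omega''}^r_{W^{1,r}(\Omega_\delta)}$. We insert this in \eqref{dual} and let the final time increase to $t$, so that $\varphi\to1$ in $\Omega$. The boundary term is at most $2\ell\int\nu/l\,ds\le2\ell\big(\abs J\sqrt{\nu\lambda}+2\sqrt{\nu\abs J}\big)$.
\end{proof}

The last term in Lemma \ref{flux} is controlled by dissipation.

\begin{lem}\label{layer}
For $r\in(1,2]$, $\delta\le\xi$, $s<t$ and bounded $f$,
\begin{equation*}
\int_s^t\norm{KS(t',s)f}^r_{W^{1,r}(\Omega_\delta)}\,dt'\le C\delta\sqrt{\frac{t-s}\nu}\,\norm f_r^r.
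\end{equation*}
\end{lem}

\begin{proof}
Let $\theta=S(\cdot,s)f$. The $L^r$ energy inequality and H\"older's inequality read
\begin{equation*}
\nu r(r-1)\int_s^t\!\!\int_\Omega\abs\theta^{r-2}\abs{\nabla\theta}^2\le\norm f_r^r,\qquad\norm{\nabla\theta}_r^2\le\norm\theta_r^{2-r}\int_\Omega\abs\theta^{r-2}\abs{\nabla\theta}^2.
\end{equation*}
Hence $\nu\int_s^t\norm{\nabla\theta}_r^2\le C\norm f_r^2$. The trace inequality on the level curves of $d$ gives $\int_{\Omega_\delta}\abs F^r\le C\delta\norm F_r^{r-1}\norm F_{W^{1,r}(\Omega)}$. Applied to $K\theta$ and $\nabla K\theta$, together with Lemma \ref{bs}(a) and Poincar\'e's inequality, it shows that
\begin{equation*}
\norm{K\theta}^r_{W^{1,r}(\Omega_\delta)}\le C\delta\norm f_r^{r-1}\norm{\nabla\theta}_r.
\end{equation*}
Now integrate in time and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Parabolic smoothing for Navier friction}
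We only need a conditional form of the smoothing estimate \cite[Lemma 5.2]{demmel}. As in that lemma, the proof restarts the equation at time $t/2$.

\begin{lem}\label{smooth}
Let $p\in[1,\infty)$ and $q\max\{p,2\}<1$. Let $f$ be bounded, and suppose that $\zeta=\omega-S(\cdot,0)f$ satisfies $\norm{\zeta(t)}_p\le M$ on $[0,T']\subset[0,T]$. Then, with $C$ independent of $M$, $f$ and $T'$,
\begin{equation*}
\norm{\zeta(t)}_\infty\le CW(t),\qquad W(t):=M(\nu t)^{-1/p}+\Lambda\norm f_\infty,\qquad t\in(0,T'].
\end{equation*}
\end{lem}

\begin{proof}
If $p>2$, then $\Lambda\norm{K\zeta}_\infty\le C\Lambda M\le CM\nu^{-1/p}$. If $p\le2$, pick $m\in[1,2)$ with $m\le p$ and $2q/m\le1/p$. Lemma \ref{bs}(b) and Young's inequality give $\Lambda\norm{K\zeta}_\infty\le\frac14\norm\zeta_\infty+C\Lambda^{2/m}M$. In both cases, $\abs{g(t)}\le\frac14\norm{\zeta(t)}_\infty+CW(t)$.

The number $X=\sup_{(0,T']}\norm\zeta_\infty/W$ is finite, and $W(t/2)\le2W(t)$. From
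\begin{equation*}
\zeta(t)=S(t,t/2)\zeta(t/2)+P(g\one_{(t/2,t)})(t)
\end{equation*}
and Lemma \ref{nash}, we obtain $X\le C+X/2$.
\end{proof}

\section{Uniform vorticity bound}\label{sec:bound}
For $1<\rho\le p<\infty$, set
\begin{equation*}
\sigma(\rho)=\max\set{\frac1{2p},\ \frac1p+1-\rho}\in(0,1).
\end{equation*}
The central estimate concerns one time interval. We will sum it over dyadic intervals.

\begin{prop}\label{key}
Let $1<\rho\le p<\infty$, $M\ge1$ and $\eps>0$, and let $\nu$ be small in terms of these numbers. Let $I\subset[0,T]$ be a compact interval and $0<\nu\abs I\le h\le\nu T$. Divide $I$ into $N=\lceil h^{-1/(2p)}\rceil$ equal intervals $J_i$, and write $Q_I(\cdot)=\sum_iQ(\,\cdot\,\one_{J_i})$. Suppose that $\zeta$ solves \eqref{ad} on $I$ with bounded boundary data $\gamma$, and that, throughout $I$,
\begin{equation*}
\norm\omega_\rho\le M,\qquad\norm\zeta_p\le M,\qquad\norm\zeta_\infty\le Mh^{-1/p},\qquad\norm{\omega-\zeta}_\infty\le B\le M/h.
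\end{equation*}
Then, with $C=C(M,\eps)$,
\begin{equation*}
Q_I(\abs g^\rho)\le C\Lambda^\rho h^{-\eps}\Big[\sqrt{hB}+h^{(1-\sigma(\rho))/2}\big(1+Q_I(\abs\gamma^p)\big)\Big].
\end{equation*}
\end{prop}

\begin{proof}
Put $Z=1+Q_I(\abs\gamma^p)$ and $\vartheta=\frac1p-\sigma(\rho)=\min\{\frac1{2p},\rho-1\}$. Let $E\subset I\times\partial\Omega$ be a Borel set whose time slices have length at most $\ell\in(0,\abs{\partial\Omega}]$. We claim that
\begin{equation}\label{claim}
Q_I(\one_E)\le Ch^{-\eps/2}\big[\sqrt{hB}+Zh^{(1-\sigma(\rho))/2}\big]\ell^{1-\vartheta}.
\end{equation}
For a level $k\in[1,Mh^{-1/p}]$, take $\lambda=2c_0^{-1}(k+B)\abs{\log h}$. For small $\nu$, we have $k\le\lambda\le h^{-2}$ and $h^2\le\delta\le\xi$, where $\delta=\sqrt{\nu/\lambda}$. Lemma \ref{flux} thus applies to any splitting with $\abs{\omega'}\le k+B$. Summation over the $J_i$ gives
\begin{equation}\label{summed}
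Q_I(\one_E)\le C\sqrt{h(\lambda+N)}\,\ell+Ck^{1-r}\int_I\norm{K\omega''}^r_{W^{1,r}(\Omega_\delta)}.
\end{equation}
Here we choose $r\in(1,\min\{p,2\}]$ so close to $1$ that $N^{r-1}\le Ch^{-\eps/2}$.

If $\ell<\sqrt h$, take $k=Mh^{-1/p}$ and $\omega''=0$. Then \eqref{claim} follows from $N\le Ck$ and $\ell\le h^{\vartheta/2}\ell^{1-\vartheta}$.

If $\ell\ge\sqrt h$, take $k=(\ell\sqrt h)^{-1/p}$. Again $N\le Ck$. Write $f^>=f\one_{\{\abs f>k\}}$, let $s=\min I$, and define
\begin{equation*}
\omega''=\sum_{i=0}^N\zeta_i,\qquad\zeta_0=S(\cdot,s)\big(\zeta(s)^>\big),\qquad\zeta_i=P(\gamma^>\one_{J_i})\quad(1\le i\le N).
\end{equation*}
The maximum principle gives $\abs{\zeta-\omega''}\le k$, so this splitting is admissible. Since $\abs{f^>}^r\le k^{r-p}\abs f^p$, Lemma \ref{nash} and \eqref{jensen} show that
\begin{equation*}
\sum_{i=0}^N\sup_{t\in I}\norm{\zeta_i(t)}_r^r\le Ck^{r-p}Z.
\end{equation*}
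The pieces $\zeta_i\one_{J_i}$ live on disjoint time intervals of length at most $T/N$, and we estimate them by Lemma \ref{bs}(a). What remains is $\zeta_0$ and the part of each $\zeta_i$ after $J_i$. These $N+1$ functions have zero boundary data, so Lemma \ref{layer} applies to each, with $\delta/\sqrt\nu\le k^{-1/2}$. As $1/N\le k^{-1/2}$, we get
\begin{equation*}
\int_I\norm{K\omega''}^r_{W^{1,r}(\Omega_\delta)}\le C\Big(\frac1N+\frac{(N+1)^{r-1}}{\sqrt k}\Big)k^{r-p}Z\le Ch^{-\eps/2}k^{r-p-1/2}Z.
\end{equation*}
By the choice of $k$, and because $\vartheta\le\frac1{2p}$,
\begin{equation*}
k^{1/2-p}=\sqrt{hk}\,\ell=h^{\frac12-\frac1{2p}}\big(\sqrt h/\ell\big)^{\frac1{2p}}\ell\le h^{(1-\sigma(\rho))/2}\ell^{1-\vartheta}.
\end{equation*}
So \eqref{summed} yields \eqref{claim} in this case too.

Finally, $\abs u\le C/h$ on $I$, and therefore
\begin{equation*}
\abs g^\rho\le\Lambda^\rho\int_0^{C/h}\rho\,U^{\rho-1}\one_{\{\abs u>U\}}\,dU\qquad\text{on }I\times\partial\Omega.
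\end{equation*}
By Lemma \ref{bs}(d), we may apply \eqref{claim} to $\{\abs u>U\}$ with $\ell^{1-\vartheta}\le C\min\{1,U^{-\rho}\}$. The integral in $U$ costs only a factor $C\abs{\log h}$.
\end{proof}

\begin{prop}\label{bzero}
Under the hypotheses of Theorem \ref{main}, with each $\omega_0^\nu$ bounded,
\begin{equation*}
\sup_{t\in[0,T]}\norm{b(t)}_\rho\to0\qquad\text{as }\nu\to0.
\end{equation*}
In particular, $\sup_{t\in[0,T]}\norm{\omega(t)}_\rho\le\norm{\omega_0^\nu}_\rho+o(1)$.
\end{prop}

\begin{proof}
For $T'\le T$ and $j\ge1$, let $I_j=[2^{-j}T',2^{1-j}T']$ and $h_j=2^{-j}\nu T'$.

\emph{Case \textup{(i)}.} We prove slightly more. Suppose that $p>1$, that $q\max\{p,2\}<1$, and that the times $T_\nu\le T$ satisfy
\begin{equation}\label{short}
\eta_\nu:=\Lambda^p(\nu T_\nu)^{(1-\sigma(p))/2-\eps}\to0\qquad\text{for some }\eps>0.
\end{equation}
We show that $\sup_{t\le T_\nu}\norm{b(t)}_p\to0$. Under (i), we can take $T_\nu=T$.

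Let $T'\le T_\nu$ be maximal with $\norm b_p\le1$ on $[0,T']$. There $\norm\omega_p\le C$, and Lemma \ref{smooth} with $f=0$ gives $\norm{\omega(t)}_\infty\le C(\nu t)^{-1/p}$. We apply Proposition \ref{key} on $I_j$ with $h=h_j$, $\zeta=\omega$, $\gamma=g$ and $B=0$. The finite quantity $Q_{I_j}(\abs g^p)$ appears on the right with a coefficient at most $C\eta_\nu$, so it can be absorbed. By \eqref{jensen},
\begin{equation*}
\sup_{t\le T'}\norm{b(t)}_p^p\le\sum_jQ_{I_j}(\abs g^p)\le C\Lambda^p\sum_jh_j^{(1-\sigma(p))/2-\eps}\le C\eta_\nu.
\end{equation*}
Continuity in time forces $T'=T_\nu$ for small $\nu$.

\emph{Case \textup{(ii)}.} Here $\Lambda\le C$. Given $\eps\in(0,1)$, choose $k\ge1$ such that $f=\omega_0^\nu\one_{\{\abs{\omega_0^\nu}\le k\}}$ satisfies $\norm{\omega_0^\nu-f}_1\le\eps$ for small $\nu$. In what follows, $C$ is independent of $\eps$ and $k$, while $\nu$ is small in terms of both.

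Let $T'\le T$ be maximal with $\norm b_1\le\eps$ on $[0,T']$. There $\zeta=\omega-S(\cdot,0)f$ has $\norm\zeta_1\le2\eps$, and Lemma \ref{smooth} gives $\norm{\zeta(t)}_\infty\le C\eps/(\nu t)$. On $I_j=[s,2s]$, with $h=\nu s$, interpolation and Lemma \ref{bs} yield
\begin{equation*}
\norm\zeta_2^2\le\frac{C\eps^2}h,\qquad\norm{K\zeta}_\infty\le U_0:=\frac{C\eps}{\sqrt h},\qquad\norm{K\zeta}_{L^1(\partial\Omega)}\le2\eps.
\end{equation*}
Also $\abs g\le C(k+\abs{K\zeta})$. Take $\omega''=S(\cdot,s)\zeta(s)$. Then $\omega'=S(\cdot,0)f+P(g\one_{I_j})$ is bounded by $Ch^{-1/2}$.

Let $E\subset I_j\times\partial\Omega$ have slices of length at most $\ell\in[c\sqrt h,\abs{\partial\Omega}]$. Lemma \ref{flux} applies with $r=2$ and $\lambda=h^{-2/3}+\eps h^{-3/4}\ell^{-1/2}\le C/h$. Together with Lemma \ref{layer}, it gives
\begin{equation*}
Q(\one_E)\le C\sqrt h\,\ell+C\sqrt s\Big(\sqrt{h\lambda}\,\ell+\frac{\eps^2}{h\lambda^{3/2}}\Big)\le C\big(h^{1/6}+\sqrt{s\eps}\,h^{1/8}\big)\ell^{3/4}.
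\end{equation*}
We use this for the whole wall and for the sets $\{\abs{K\zeta}>U\}$ with $U<U_0$. For the latter, we take $\ell=\min\{\abs{\partial\Omega},2\eps/U\}$, so that $\int_0^{U_0}\ell^{3/4}\,dU\le C\eps h^{-1/8}$. Thus $Q(\abs g\one_{I_j})\le Ckh^{1/24}+C\sqrt s\,\eps^{3/2}$. Summation over $j$ gives
\begin{equation*}
\sup_{t\le T'}\norm{b(t)}_1\le Ck\nu^{1/24}+C\eps^{3/2}.
\end{equation*}
The right-hand side is below $\eps$ if first $\eps$ and then $\nu$ is small. Hence $T'=T$, and the claim follows because $\eps$ was arbitrarily small.

\emph{Case \textup{(iii)}.} Put $t_0=0$ if $p>2$, and $t_0=\nu$ if $p\le2$. In the second case, $pq\le2\rho q<1-\sigma(\rho)\le1-\sigma(p)$, so \eqref{short} holds with $T_\nu=\nu$. The proof of (i) then gives $\sup_{t\le t_0}\norm{b(t)}_p\to0$ and $\norm{\omega(t_0)}_\infty\le C\nu^{-2/p}$. For $t\ge t_0$, write
\begin{equation*}
\omega=\zeta+\tilde b,\qquad\zeta=S(\cdot,t_0)\omega(t_0),\qquad\tilde b=P(g\one_{(t_0,T)}).
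\end{equation*}
Since $b=S(\cdot,t_0)b(t_0)+\tilde b$, it suffices to treat $\tilde b$. By Lemmas \ref{nash} and \ref{bs}, for each $\eps>0$,
\begin{equation*}
\norm\zeta_p\le C,\qquad\norm{\zeta(t)}_\infty\le C(\nu t)^{-1/p},\qquad\norm{K\zeta}_\infty\le C\nu^{-(2/p-1)_+-\eps}.
\end{equation*}
Let $T'\le T$ be maximal with $\norm{\tilde b}_\rho\le1$ on $[t_0,T']$, and let $B$ be the supremum of $\abs{\tilde b}$ up to time $T'$. For $m\in[1,2)$ with $m\le\rho$, the maximum principle and Lemma \ref{bs}(b) give
\begin{equation*}
B\le C\Lambda\big(\nu^{-(2/p-1)_+-\eps}+B^{1-m/2}\big).
\end{equation*}
Taking $m$ close to $\min\{\rho,2\}$, we find $B\le C\nu^{-\sigma_*-\eps}$, where $\sigma_*<1$ is the maximum in (iii). For small $\eps$, we apply Proposition \ref{key} on $I_j\cap[t_0,T']$ with $h=h_j$ and $\gamma=0$, and sum over $j$. The result is
\begin{equation*}
\sup_{t\le T'}\norm{\tilde b(t)}_\rho^\rho\le C\nu^{(1-\sigma_*)/2-\rho q-2\eps}.
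\end{equation*}
The exponent is positive for small $\eps$. Hence $T'=T$ for small $\nu$, and $\tilde b\to0$.
\end{proof}

\section{Strong convergence of vorticity}
\begin{proof}[Proof of Theorem \ref{main}]
In the first three steps, each $\omega_0^\nu$ is bounded.

\emph{Step 1: compactness of the velocity.} By Proposition \ref{bzero}, $\omega^\nu$ is bounded in $L^\infty(0,T;L^\rho)$. Hence $u^\nu$ is bounded in $L^\infty(0,T;H)$ if $\rho>1$. In case (ii), this bound comes from \eqref{enid}. For divergence-free $v\in C_c^\infty(\Omega)$, \eqref{weak} shows that $t\mapsto\int u^\nu\cdot v$ is uniformly Lipschitz. A subsequence therefore converges weakly in $H$, uniformly in time, to some $u$. Since $K$ is compact on $L^1(\Omega)$, we also have $u^\nu\to u$ in $C([0,T];L^1)$.

By Lemma \ref{nash} and truncation of the data, the functions $a^\nu(t)$ are equi-integrable. As $b^\nu\to0$, it follows that $u=K\omega$ with $\omega\in L^\infty(0,T;L^1)$, and that $a^\nu(t)\rightharpoonup\omega(t)$ in $L^1$ for every $t$.

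\emph{Step 2: convergence of the vorticity.} By Lemma \ref{stab}, $a^\nu$ converges in $C([0,T];L^p)$ to a renormalized solution with drift $u$, datum $\omega_0$ and constant $L^p$ norm. By Step 1, this solution is $\omega$. Therefore $\omega^\nu=a^\nu+b^\nu\to\omega$ in $C([0,T];L^\rho)$.

\emph{Step 3: the Euler equations.} If $\rho>1$, then $u^\nu\to u$ in $C([0,T];W^{1,\rho})$, hence in $C([0,T];L^2)$. We can then pass to the limit in \eqref{weak} for every smooth $v\in V$. If $\rho=1$, we use the symmetrization of Delort and Schochet \cite{delort,schochet}. Let $G_\Omega$ be the kernel of $\Delta^{-1}$. For $\phi\in C_c^\infty(\Omega)$ and bounded $f$,
\begin{gather*}
\int_\Omega Kf\otimes Kf:\nabla\nabla^\perp\phi=-\int_\Omega\int_\Omega H_\phi(x,y)f(x)f(y)\,dx\,dy,\\
2H_\phi(x,y)=\nabla\phi(x)\cdot\nabla_x^\perp G_\Omega(x,y)+\nabla\phi(y)\cdot\nabla_y^\perp G_\Omega(x,y),
\end{gather*}
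and $H_\phi$ is bounded. Regularization by the Dirichlet heat semigroup extends this identity to all $f\in L^1$ with $Kf\in L^2$. So Step 2 suffices to pass to the limit in the nonlinear term.

\emph{Step 4: unbounded data.} Let $u^\nu_\eps$ be the solution with the bounded initial vorticity $e^{\eps\Delta}\omega_0^\nu$. As $\eps\to0$ at fixed $\nu$, these data tend to $\omega_0^\nu$ in $L^p$, and $u_\eps^\nu\to u^\nu$ in $C([0,T];H)$. Choose $\eps(\nu)$ such that both distances are at most $\nu$ for $\eps\le\eps(\nu)$. Steps 1--3, applied to $u^\nu_{\eps(\nu)}$, give a subsequence $\nu_k$ and a limit $\omega$, and then $u^{\nu_k}\to K\omega$ in $C([0,T];L^1)$. They also apply to any other choice $\eps_k\le\eps(\nu_k)$, and the only possible limit is $\omega$. Consequently,
\begin{equation*}
\sup_{0<\eps\le\eps(\nu_k)}\ \sup_{t\in[0,T]}\norm{\curl u^{\nu_k}_\eps(t)-\omega(t)}_\rho\to0.
\end{equation*}
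We let $\eps\to0$ and use lower semicontinuity of the norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
We argue as in \cite{demmel}. Fix $r\in(1,2)$ with $r\le\rho$. Proposition \ref{bzero} and Lemma \ref{smooth} give $\norm{\omega^\nu(t)}_2^2\le\norm{\omega^\nu(t)}_1\norm{\omega^\nu(t)}_\infty\le C(\nu t)^{-1/r}$ for small $\nu$. The bound survives the approximation in Step 4. The first integral in the corollary is thus $O(\nu^{1-1/r})$. Since $\norm{u^\nu}^2_{L^2(\partial\Omega)}\le C\norm{u^\nu}_2\norm{u^\nu}_{H^1}$, the second one is $O(\nu^{1/2-q})$. Now pass to the limit in \eqref{enid}.
\end{proof}

\appendix
\section{Auxiliary results}
\begin{lem}[Biot--Savart estimates]\label{bs}\leavevmode
\begin{enumerate}
\item[(a)] $\norm{Kf}_{W^{i+1,r}(\Omega)}\le C\norm f_{W^{i,r}(\Omega)}$ for $1<r<\infty$ and $i=0,1$.
\item[(b)] $K$ is compact on $L^1(\Omega)$, and $\norm{Kf}_\infty\le C\norm f_m^{m/2}\norm f_\infty^{1-m/2}$ for $1\le m<2$.
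\item[(c)] $\abs{Kf\cdot\nabla d}\le C\norm f_\infty\,\delta\abs{\log\delta}$ in $\Omega_\delta$ for $\delta\le\xi$.
\item[(d)] $\norm{Kf}_{L^1(\partial\Omega)}\le\norm f_1$. If $\rho>1$, $0\le\vartheta<1$ and $\vartheta\le\rho-1$, then $\norm{Kf}_{L^{\rho/(1-\vartheta)}(\partial\Omega)}\le C\norm f_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is elliptic regularity \cite{gilbarg}. Part (b) follows from the bound $\abs{\nabla G_\Omega(x,y)}\le C/\abs{x-y}$. Part (c) follows from $Kf\cdot n=0$ and the log-Lipschitz continuity of $Kf$; see \cite{mp} for these kernel estimates. The first bound in (d) holds because $Kf\cdot\tau$ is the integral of $f$ against the Poisson kernel, as in \cite[Lemma 5.1]{demmel}. The second is (a) combined with the Sobolev trace theorem.
\end{proof}

For $p=1$, the limiting velocity need not be a Sobolev field. We use the following part of a theorem of Crippa, Nobili, Seis and Spirito \cite[Theorem 1.1]{cnss}. \emph{Let $v\in L^\infty(0,T;L^2(\R^2))$ be compactly supported and divergence-free, with $\curl v\in L^\infty(0,T;L^1)$. Then every distributional solution of $\partial_t\theta+\diverg(v\theta)=0$ in $L^\infty(0,T;L^1\cap L^\infty)$ has the form $\theta(0)\circ X_t^{-1}$, where $X_t$ is the measure-preserving regular Lagrangian flow of $v$.} We transfer it to $\Omega$ by localizing along trajectories, in the spirit of \cite{acf}.

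\begin{lem}\label{transport}
Let $u=K\omega\in L^\infty(0,T;H)$ with $\omega\in L^\infty(0,T;L^1(\Omega))$. Let $\theta$ be a bounded, weakly continuous distributional solution of $\partial_t\theta+\diverg(u\theta)=0$ in $(0,T)\times\Omega$. Then, for all $\beta\in C^1(\R)$, $\beta(\theta)$ is a solution and $\int_\Omega\beta(\theta(t))$ is constant. In particular, $\theta\in C([0,T];L^2)$, and $\theta$ is determined by $\theta(0)$.
\end{lem}

\begin{proof}
Let $F$ map $\Omega$ conformally onto the unit disk $B_1$, and let $\varrho=1-\abs F$. We first show that
\begin{equation}\label{noflux}
\frac1\delta\int_0^T\!\!\int_{\{\varrho<\delta\}}\abs{u\cdot\nabla\varrho}\,dx\,dt\to0\qquad\text{as }\delta\to0.
\end{equation}
By conformal invariance, the left-hand side is at most $\int_0^T\int_\Omega k_\delta\abs\omega$, where
\begin{equation*}
k_\delta(y)=\frac1\delta\int_{1-\delta}^1\int_0^{2\pi}\abs{\partial_\phi G_{B_1}(re^{i\phi},F(y))}\,d\phi\,dr.
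\end{equation*}
Put $s=\abs{F(y)}$. The Green function is monotone in $\phi$ on two half circles, so the inner integral is at most
\begin{equation*}
2\max_\phi\abs{G_{B_1}}=\frac1\pi\log\frac{1-rs}{\abs{r-s}}\le\frac1\pi\log\Big(1+\frac{2\delta}{\abs{r-s}}\Big).
\end{equation*}
Hence $k_\delta$ is uniformly bounded and tends to $0$ pointwise, which proves \eqref{noflux}.

After adding a constant, we may assume $\theta\ge0$. By \eqref{noflux}, the zero extensions of $\theta$ and $u$ solve the continuity equation in $\R^2$. The superposition principle \cite[Theorem 8.2.1]{ags} provides a finite measure $\eta$ on integral curves of $u$ whose time marginals are $\theta(t)\,dx$. On a curve that starts in $\{\varrho>\delta\}$ and reaches $\partial\Omega$, the time integral of $\abs{u\cdot\nabla\varrho}\one_{\{0<\varrho<\delta\}}$ is at least $\delta$. So \eqref{noflux} shows that $\eta$-almost every curve stays in $\Omega$.

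Let $\theta_i\le\theta$ be the marginals of the restriction of $\eta$ to the curves contained in $\{\varrho\ge1/i\}$. Then $\theta_i\to\theta$ in $L^1$, uniformly in time. Take $\chi_i\in C_c^\infty(\Omega)$ equal to $1$ near $\{\varrho\ge1/i\}$. The function $\theta_i$ solves the continuity equation in $\R^2$ with the drift $\nabla^\perp(\chi_i\Delta^{-1}\omega)$, to which the quoted theorem applies. This gives both assertions about $\beta$ for $\theta_i$, and they pass to the limit. The choice $\beta(z)=z^2$ yields strong continuity and, by linearity, uniqueness.
\end{proof}

Stability now follows as in \cite{ciampa} and \cite[Lemma A.4]{demmel}.

\begin{lem}\label{stab}
Let $u$ be as in Lemma \ref{transport}. Let $u^\nu\to u$ in $L^1((0,T)\times\Omega)$ be drifts as in Section \ref{sec:lin}, with solution operators $S^\nu$. If $f^\nu\to f$ in $L^p(\Omega)$, $1\le p<\infty$, then $S^\nu(\cdot,0)f^\nu$ converges in $C([0,T];L^p)$ to a renormalized solution with drift $u$, datum $f$ and constant $L^p$ norm.
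\end{lem}

\begin{proof}
Suppose first that $f^\nu=f$ is bounded. Then $\theta^\nu=S^\nu(\cdot,0)f$ is uniformly bounded and weakly equicontinuous in time. Each of its limit points solves the transport equation. By Lemma \ref{transport}, the limit $\theta$ is unique and $\norm{\theta(t)}_2=\norm f_2$. Thus
\begin{equation*}
\norm{\theta^\nu(t)-\theta(t)}_2^2\le2\int_\Omega(\theta(t)-\theta^\nu(t))\,\theta(t)\to0,
\end{equation*}
uniformly in $t$, because $\theta([0,T])$ is compact in $L^2$. Convergence in $L^p$ follows from the uniform bound. Both the viscous and the inviscid solution operators are linear contractions in $L^p$, so the general case follows by density.
\end{proof}

\section{Counterexample to strong vorticity convergence below \texorpdfstring{$\rho q=1/2$}{rho q = 1/2}}
We work on the half cylinder $\cC=(\R/2\pi\mathbb Z)\times(0,\infty)$, and all norms and unmarked integrals refer to it. The Dirichlet Green function of $-\Delta$ is
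\begin{equation*}
G(x,y)=\Gamma(x-y)-\Gamma(x_1-y_1,x_2+y_2),\qquad\Gamma(x)=-\tfrac1{4\pi}\log(\cosh x_2-\cos x_1).
\end{equation*}
We write $Gf$ for the potential of $f$ and $\cV f=-\nabla^\perp Gf$ for its velocity. The explicit formula gives $0\le G\le C(1+y_2+\log_+\abs{x-y}^{-1})$ and
\begin{equation}\label{kernel}
\begin{aligned}
\abs{\nabla_xG}&\le C\min\big\{(1+\abs{x-y}^{-1})e^{-(x_2-y_2)_+},\ y_2(1+\abs{x-y}^{-2})\big\},\\
\abs{\partial_{x_1}G}&\le C\min\big\{(1+\abs{x-y}^{-1})e^{-\abs{x_2-y_2}},\ x_2(1+\abs{x-y}^{-2})\big\}.
\end{aligned}
\end{equation}
With $\norm f_*=\int(1+x_2)\abs f$ and $\norm f_\sharp=\norm f_*+\norm f_2$, we deduce
\begin{equation}\label{ops}
\begin{gathered}
\norm{Gf}_\infty\le C\norm f_\sharp,\qquad\norm{\cV f}_\infty\le C(\norm f_1+\norm f_3),\\
\norm{\cV f}_1+\norm{x_2(\cV f)_2}_1\le C\norm f_*.
\end{gathered}
\end{equation}
Fix $\chi\in C_c^\infty(\cC)$ with $\chi=x_1$ on $[-1,1]\times[\frac12,3]$.

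The first lemma provides stable traveling rows of vortices. It rests on Arnold's energy--Casimir method. The functional is the one used for dipoles in the half plane in \cite{ac,ajqz}, and coercivity with modulation is applied to the Lamb dipole in \cite{lsz}.

\begin{lem}\label{waves}
There are $\eps,m>0$ and a family $(a_s,c_s,k_s)\in L^\infty(\cC)\times\R^2$, continuous in $s\in[1,2]$, with the following properties. All constants are uniform in $s$.
\begin{enumerate}
\item[(a)] The function $a_s\ge0$ is Lipschitz and supported in $B_{1/4}((0,s))$. It satisfies $\int a_s=m$, $\int\chi a_s=0$ and $(\cV a_s-c_se_1)\cdot\nabla a_s=0$.
\item[(b)] The relative wall speed $U_s(x_1)=(\cV a_s)_1(x_1,0)-c_s$ satisfies $U_s(0)\ge c$ and $\min U_1<0<\min U_2$.
\item[(c)] Let $\cH(f)=\frac{\eps^2}2\int f^2-\frac12\int fGf+\int(k_s+c_sx_2)f$. If $f\ge0$, if $\norm{f-a_s}_\sharp$ is small, and if $X=m^{-1}\int\chi f$, then
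\begin{equation*}
c\norm{f-a_s(\cdot-Xe_1)}_\sharp^2\le\cH(f)-\cH(a_s)+C\Big|\int(f-a_s)\Big|^2+C\Big|\int x_2(f-a_s)\Big|^2.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a spectral gap.} Let $r_0<3$ be the first zero of the Bessel function $J_0$, and let $D=B_{r_0}\subset\R^2$. Let $\cN$ denote convolution with $-\frac1{2\pi}\log\abs y$. On functions in $L^2(D)$ of mean zero, the form $\int f\cN f$ is positive and compact. Separating variables and matching with the exterior harmonic function, we find its eigenfunctions $J_{\abs l}(k\abs y)e^{il\arg y}$, $l\in\mathbb Z$. The eigenvalues are $k^{-2}$, where $k>0$ and $J_{\abs l-1}(kr_0)=0$. So the largest eigenvalue is $1$, attained only for $l=\pm1$. Since $J_1>0$ on $(0,r_0)$, no nonzero function in this eigenspace is orthogonal to both $y_1$ and $y_2$. By compactness, there is $\eta>0$ with
\begin{equation}\label{gap}
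\int f\cN f\le(1-\eta)\int f^2\qquad\text{if }f\in L^2(D)\text{ is orthogonal to }1,y_1,y_2.
\end{equation}
By scaling, \eqref{gap} holds with a smaller $\eta$ on a slightly larger concentric disk $D'\Subset B_3$.

\emph{Step 2: construction.} Let $\Psi^0=J_0(\abs y)$ in $D$ and $\Psi^0=-r_0J_1(r_0)\log(\abs y/r_0)$ outside. Then $\Psi^0-\cN\Psi^0_+$ is constant. Put $m=\int\Psi^0_+$. In the variable $y=(x-(0,s))/\eps\in\overline{B_3}$, the kernel $G$ is the sum of the kernel of $\cN$, a constant, and a smooth kernel $\mathcal R=O(\eps)$. We seek $\Psi\in C(\overline{B_3})$ and an affine function $\mathfrak a$ such that
\begin{equation*}
\Psi-(\cN+\mathcal R)\Psi_++\mathfrak a=0,\qquad\int_{B_3}\Psi_+=m,\qquad\int_{B_3}y\,\Psi_+=0.
\end{equation*}
The map $\Psi\mapsto\Psi_+\in L^2$ is strictly differentiable at $\Psi^0$, with derivative $\phi\mapsto\one_D\phi$, because $\{\Psi^0=0\}$ is a null set. At $\eps=0$, the linearized system is Fredholm of index zero. If $(\phi,\mathfrak a)$ lies in its kernel, then $f=\one_D\phi$ is orthogonal to affine functions and $\int f^2=\int f\cN f$. By \eqref{gap}, $f=0$, and then $\mathfrak a=0$ and $\phi=0$. The implicit function theorem gives a solution for small $\eps$. It is continuous in $s$, and $\Psi\to\Psi^0$ as $\eps\to0$, uniformly in $s$. In particular, $\Psi\le-c$ on $\overline{B_3}\setminus D'$.

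Define $a_s(x)=\eps^{-2}\Psi_+(y)$, extended by zero. It is supported in $D_s=(0,s)+\eps D'$, and $Ga_s-\Psi$ is an affine function $k_s+c_sx_2+c'x_1$ near $D_s$. Since $\int a_s\nabla\Psi=0$, we have $m(c',c_s)=\int a_s\nabla Ga_s$. The symmetries of $\Gamma$ give $c'=0$, and $c_s\to\frac m{4\pi}\coth s$ as $\eps\to0$. Also $k_s\to\infty$, because $Ga_s\ge\frac m{2\pi}\abs{\log\eps}-C$ on $D_s$.

The function $\Phi=Ga_s-k_s-c_sx_2$ is therefore negative on $\partial D_s$ and on the wall. It is harmonic outside $D_s$, and $\Phi+c_sx_2$ is bounded. The maximum principle gives
\begin{equation}\label{neg}
\Phi\le-c(1+x_2)\ \text{ outside }D_s,\qquad\text{so}\qquad\eps^2a_s=\Phi_+\ \text{ in }\cC.
\end{equation}
This proves (a). As $\eps\to0$,
\begin{equation*}
U_s(x_1)\to\frac m{4\pi}\Big(\frac{2\sinh s}{\cosh s-\cos x_1}-\coth s\Big)
\end{equation*}
uniformly. The bracket exceeds $1$ at $x_1=0$. Its minimum $2\tanh(s/2)-\coth s$ is negative for $s=1$ and positive for $s=2$. We fix $\eps$ so small that (b) holds and that \eqref{gap} holds on $D'$ for $\cN+\mathcal R$, with a smaller $\eta$.

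\emph{Step 3: coercivity.} Let $\phi=f-a_s(\cdot-Xe_1)$. Both $X$ and $\norm\phi_\sharp$ are small, and $\int\chi\phi=0$. Write $\phi=\phi'+\phi''$, where $\phi'$ is the restriction of $\phi$ to $D_s+Xe_1$. Then $\phi''\ge0$. The moments of $\phi'$ against $1,x_1,x_2$ are bounded by
\begin{equation*}
\mathfrak m:=\Big|\int\phi\Big|+\Big|\int x_2\phi\Big|+C\norm{\phi''}_*.
\end{equation*}
Let $\Phi_-=\max\{-\Phi,0\}$. By translation invariance, \eqref{neg}, \eqref{gap} and \eqref{ops},
\begin{align*}
\cH(f)-\cH(a_s)&=\int\Phi_-(\cdot-Xe_1)f+\frac{\eps^2}2\int\phi^2-\frac12\int\phi G\phi\\
&\ge c\norm{\phi''}_*+c\norm\phi_2^2-C\mathfrak m^2-C\norm\phi_\sharp\norm{\phi''}_*.
\end{align*}
The term $c\norm{\phi''}_*$ absorbs all error terms that involve $\phi''$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: parameters and rescaling.} Put $\beta=(2p+205)/(1-3q)$ and
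\begin{equation*}
L=\nu^{-1/\beta},\quad N=\lfloor L^{p+40}\rfloor,\quad A=\frac LT,\quad\mu=\frac{\nu N^2}A,\quad\lambda=\frac{\alpha^\nu}A.
\end{equation*}
Then $L\to\infty$ as $\nu\to0$, and
\begin{equation}\label{param}
\mu\le CL^{-126},\qquad\lambda\mu^{1/3}\le CL^{-43}.
\end{equation}
All parameters are comparable to fixed powers of $L$. Errors of size $O(e^{-L})$ are thus smaller than every other quantity below, and we call them negligible.

Let $s_0$ be the largest $s$ with $\min U_s=0$. The functions $U_s$ are bounded in every $C^k$, so $\int_0^{2\pi}dx_1/U_s\ge c(\min U_s)^{-1/2}$ for $s>s_0$. For large $L$, the intermediate value theorem gives $s\in(s_0,2]$ such that $U=U_s$ satisfies
\begin{equation}\label{tune}
\int_0^{2\pi}\frac{dx_1}U=L,\qquad cL^{-2}\le U\le C.
\end{equation}

We consider $N$-fold symmetric perturbations of the rigid rotation with vorticity $-2$. The symmetry persists by uniqueness. In complex notation, write
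\begin{equation*}
\omega^\nu\big(t,e^{-it}e^{(i(x_1+c_sAt)-x_2)/N}\big)=-2+A\zeta(At,x),\qquad x\in\cC.
\end{equation*}
With $j=e^{-2x_2/N}$, the system \eqref{vort} becomes, on the time interval $[0,L]$,
\begin{equation}\label{scaled}
\begin{gathered}
\partial_t\zeta+\mathcal D\cdot\nabla\zeta=\mu j^{-1}\Delta\zeta,\qquad\mathcal D=j^{-1}\cV(j\zeta)-c_se_1,\\
\zeta|_{x_2=0}=\lambda+\frac{2-\alpha^\nu}N\,\cV(j\zeta)_1.
\end{gathered}
\end{equation}
The field $j\mathcal D$ is divergence-free and tangent to the wall. The end $x_2=\infty$ is the center of the disk, and integrations by parts below are justified on the disk. For every $r\in[1,\infty)$,
\begin{equation}\label{norms}
\norm{\omega^\nu+2}^r_{L^r(\Omega)}=\frac{A^r}N\int j\abs\zeta^r.
\end{equation}
We choose $\zeta(0)=a_s/j$. Then $\omega_0^\nu$ is Lipschitz, and $\omega_0^\nu\to-2$ in $L^p(\Omega)$.

Split $\zeta=a+b$ into its initial and boundary contributions, so that $0\le a\le C$. Put $v=\cV(ja)$ and $w=\cV(jb)$. Let $\theta\in[0,1]$ solve the linear equation in \eqref{scaled} with initial value $0$ and boundary value $1$. We work on the maximal interval $[0,t_*]\subset[0,L]$ on which
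\begin{equation}\label{boot}
\norm{ja-a_s}_\sharp\le L^{-15},\qquad\norm{jb}_*+\norm w_\infty\le L^{-40}.
\end{equation}
These quantities are continuous in time and vanish initially. By \eqref{ops} and interpolation, $\norm{v-\cV a_s}_\infty\le CL^{-10}$. The boundary value in \eqref{scaled} is thus $\lambda(1+O(A/N))$, and
\begin{equation}\label{sign}
\tfrac12\lambda\theta\le b\le2\lambda\theta.
\end{equation}

\emph{Step 2: the vortices and the boundary layer stay apart.} Let $z=U(x_1)x_2$ and $\sigma=L^{-5}$. In the layer $\{z\le4\sigma\}$, we have $x_2\le CL^{-3}$. Near the wall, $Ga_s$ is harmonic and extends oddly in $x_2$. Hence, in the layer,
\begin{equation}\label{drift}
\begin{gathered}
\mathcal D=(U,-U'x_2)+j^{-1}w+E,\\
\abs{E_1}\le CL^{-6},\qquad\abs{E_2}\le CL^{-6}x_2+C\abs{\cV(ja-a_s)_2}.
\end{gathered}
\end{equation}
Since $(U,-U'x_2)\cdot\nabla z=0$, we get $\abs{\mathcal D\cdot\nabla z}\le CL^{-9}$. By \eqref{param}, the functions $\exp(t/L\pm L^7z)$ are supersolutions in the layer. We compare $a$ with $C\exp(t/L+L^7(z-4\sigma))$ in the layer. We compare $\theta$ with the $C^{1,1}$ supersolution $2e^{t/L-4L^2}\cosh(L^7(4\sigma-z)_+)$ in the whole domain. This gives
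\begin{equation}\label{apart}
a\le Ce^{-L^2}\ \text{ in }\{z\le3\sigma\},\qquad\theta\le Ce^{-L^2}\ \text{ in }\{z\ge\sigma\}.
\end{equation}
The sets $\{z\le2\sigma\}$ and $\{z\ge3\sigma\}$ are at distance at least $c\sigma$. So the last bound in \eqref{kernel}, together with \eqref{boot} and \eqref{apart}, improves \eqref{drift} to
\begin{equation}\label{normal}
\abs{E_2}\le CL^{-5}x_2+e^{-L}\qquad\text{in }\{z\le2\sigma\}.
\end{equation}

\emph{Step 3: the row persists.} We show that each term of $\cH(ja)$ is almost conserved or almost decreasing. Testing the equation of $a$ with a cutoff that changes from $0$ to $1$ in $\{\sigma<z<2\sigma\}$ shows that $\int ja-m$ is negligible. The $L^2$ contraction gives $\int(ja)^2\le\int ja^2\le\int a_s^2+C/N$. For the energy, \eqref{ops} and \eqref{boot} give
\begin{equation*}
\frac d{dt}\,\frac12\int ja\,G(ja)=\int a\,w\cdot\nabla G(ja)-\mu\int ja^2=O(L^{-40}).
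\end{equation*}
For the impulse, we use that $\int ja\,v_2=0$, that $0\le1-j\le2x_2/N$, and that $\int x_2\Delta a$ is $-2\pi$ times the value of $a$ at the center of the disk. By \eqref{ops},
\begin{equation*}
\frac d{dt}\int x_2\,ja=\int aw_2+\int(1-j)av_2+O(\mu)=O(L^{-40}).
\end{equation*}
Over a time at most $L$, all these errors are $O(L^{-39})$. With $X(t)=m^{-1}\int\chi ja$, Lemma \ref{waves}(c) yields $\norm{ja-a_s(\cdot-Xe_1)}_\sharp\le CL^{-19}$.

Next, $m\dot X=\int ja\,\mathcal D\cdot\nabla\chi+\mu\int a\Delta\chi$. By Lemma \ref{waves}(a), the first integral vanishes if $ja$ and $\mathcal D$ are replaced by the translates of $a_s$ and $\cV a_s-c_se_1$. Using \eqref{ops}, we find $\abs{\dot X}\le CL^{-19}$. As $X(0)=0$ and $a_s$ is Lipschitz,
\begin{equation}\label{close1}
\norm{ja-a_s}_\sharp\le CL^{-18}.
\end{equation}

\emph{Step 4: the momentum of the boundary layer.} This step is a weighted form of von K\'arm\'an's momentum integral. Let $F(x_1)$ be either the constant $1$ or the function defined by
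\begin{equation*}
F(0)=0,\qquad F'=1-\frac{2\pi}{LU},
\end{equation*}
which is periodic by \eqref{tune}. In both cases, $F$ and $UF'$ are bounded and $\abs{(UF)''}\le CL$. Let $\varphi=zF\chi_0(z/\sigma)$, where $\chi_0$ is a smooth cutoff that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\norm\varphi_{C^2}\le CL^5$, and
\begin{equation*}
\frac d{dt}\int\varphi\,jb=\int jb\,\mathcal D\cdot\nabla\varphi+\mu\int b\Delta\varphi+\mu\int_{\{x_2=0\}}b\,\partial_2\varphi\,dx_1.
\end{equation*}
By \eqref{sign} and \eqref{apart}, the region $\{z\ge\sigma\}$ contributes negligibly to these integrals and to $\int z\,jb$. The two viscous terms are therefore $O(\lambda\mu)$. In $\{z\le\sigma\}$, \eqref{drift}, \eqref{normal} and $x_2\le CL^2z$ give
\begin{equation*}
(U,-U'x_2)\cdot\nabla\varphi=UF'z,\qquad\abs{E\cdot\nabla\varphi}\le CL^{-4}z+Ce^{-L}.
\end{equation*}
It remains to bound the action of the layer on itself. The field $Y=j^{-1}\nabla^\perp\varphi$ is tangent to the wall, and $jb=\curl w$. Hence
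\begin{equation*}
\int b\,w\cdot\nabla\varphi=\int(\curl w)\,w^\perp\cdot Y=-\int w\otimes w:\nabla Y+\frac12\int\abs w^2\diverg Y.
\end{equation*}
This is $O(L^5\norm w_2^2)$. Since $b\ge0$,
\begin{equation*}
\norm w_2^2=\int jb\,G(jb)\le\norm w_\infty\int x_2\,jb\le CL^{-38}\int z\,jb.
\end{equation*}
Altogether,
\begin{equation}\label{karman}
\frac d{dt}\int\varphi\,jb=\int UF'z\,jb+O\Big(\frac1L\int z\,jb\Big)+O(\lambda\mu).
\end{equation}
For $F=1$, Gronwall's lemma gives
\begin{equation}\label{moment}
\int z\,jb\le C\lambda\mu L,\qquad\text{and hence}\qquad\int x_2\,jb\le C\lambda\mu L^3.
\end{equation}
We split the integrals defining $w$ and $\norm{jb}_*$ at distance and at height $R=\mu^{1/3}L$, respectively. By \eqref{kernel} and \eqref{param},
\begin{equation*}
\norm{jb}_*+\norm w_\infty\le C\lambda R+CR^{-2}\lambda\mu L^3\le CL^{-42}.
\end{equation*}
This and \eqref{close1} strictly improve \eqref{boot} for large $L$, so $t_*=L$. For the second choice of $F$, we have $UF'=U-2\pi/L$. Integrating \eqref{karman} in time and using \eqref{moment}, we obtain
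\begin{equation}\label{thin}
\int_0^L\!\!\int U^2x_2\,j\theta\,dx\,dt\le C\mu L.
\end{equation}

\emph{Step 5: the lower bound.} By Lemma \ref{waves}(b), $U\ge c$ on an interval $\Sigma$ of fixed length. Since $\theta=1$ on the wall, we have, for $R>0$ and almost every $(t,x_1)$,
\begin{equation*}
1\le\frac2{R^2}\int_0^Rx_2\theta\,dx_2+\Big(R\int_0^R\abs{\partial_2\theta}^2\,dx_2\Big)^{1/2}.
\end{equation*}
Take $R=C_1\sqrt\mu$ and average over $(0,L)\times\Sigma$. If the constant $C_1$ is large, \eqref{thin} bounds the average of the first term by $\frac12$. Therefore $\int_0^L\int\abs{\nabla\theta}^2\ge cL/\sqrt\mu$. The function $1-\theta$ has zero boundary data, and its energy identity gives
\begin{equation*}
2\int j\theta(L)\ge\int j\big(1-(1-\theta(L))^2\big)=2\mu\int_0^L\!\!\int\abs{\nabla\theta}^2\ge cL\sqrt\mu.
\end{equation*}
On the other hand, $\int z\,j\theta\le C\mu L$ by \eqref{sign} and \eqref{moment}. For a large constant $C_2$, at least half of the mass of $j\theta(L)$ thus lies in $\{z\le C_2\sqrt\mu\}$. By \eqref{tune}, this set has area $C_2L\sqrt\mu$. H\"older's inequality now gives $\int j\theta(L)^\rho\ge cL\sqrt\mu$.

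Since $\zeta\ge b\ge\lambda\theta/2$, we conclude from \eqref{norms} that
\begin{equation*}
\norm{\omega^\nu(T)+2}^\rho_{L^\rho(\Omega)}\ge c\,\frac{(A\lambda)^\rho L\sqrt\mu}N\ge c\,\nu^{-\rho q}\sqrt{\nu L}=c\,\nu^{\frac12-\frac1{2\beta}-\rho q}.
\end{equation*}
By \eqref{bad}, the exponent is negative.
\end{proof}

\end{document}
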